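\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aff}{\operatorname{aff}}

\title{Combinatorial Redundancy Detection in Clarkson's Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyhedron given by $n+d$ inequalities in dimension $d$ can often be described by a much smaller number $s$ of them. Fukuda, G\"artner and Szedl\'ak showed that such a subsystem can be found from the signs of the dictionary entries alone, in time $\OO(d(n+d)s^{d-1}LP(s,d)+ds^dLP(n,d))$. Here $LP(n,d)$ is the time to solve a linear program of size $n\times d$.

In the first part we give a sign certificate that exhibits up to $d$ new facets at once, however degenerate the system is. In the second part we use it to remove the exponential dependence on $d$. For every feasible system we obtain the bound $\OO((n+d)LP(s,d)+s\,LP(n,d))$, previously known only in general position. If the programs are solved by a simplex method, large programs are needed only for preprocessing, and we match the running time of Clarkson's numerical algorithm. With an arbitrary solver we achieve expected time $\OO((n+d)LP(2s,d)+d\,LP(n,d))$. All results hold for oriented matroids.
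\end{abstract}

\section{Introduction}

Removing redundant inequalities is a basic step in linear optimization and in polyhedral computation. We consider feasible systems in dictionary form,
\begin{equation}\label{eq:system}
x_B=b-Ax_N,\qquad x_e\ge 0\quad\text{for all } e\in E:=B\cup N,
\end{equation}
with $|B|=n\ge1$ and $|N|=d\ge1$. The task is to delete nonnegativity constraints, without changing the feasible region $P$, until no further one can be deleted. Let $s$ be the least number of constraints that describe $P$. If $P$ is full dimensional and no constraint is repeated, $s$ is the number of nonredundant constraints.

Let $LP(m,d)$ be the time to solve a linear program (LP) with $m$ rows and $d$ columns. Testing the constraints one by one takes time $\OO((n+d)LP(n,d))$. Given an interior point of $P$, Clarkson's algorithm \cite{Cl94} needs only
\begin{equation}\label{eq:clarkson}
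\OO\bigl((n+d)\,LP(s,d)+snd\bigr).
\end{equation}
The usual preprocessing that supplies this point solves $\OO(d)$ programs of full size \cite{FGS,FS}; one suffices if $P$ is full dimensional. Faster algorithms are known for fixed $d$ \cite{Chan} and for two variables per inequality \cite{FS}. All of them compute with the numerical data. Clarkson's, for instance, finds each new facet by shooting a ray from the interior point.

Fukuda, G\"artner and Szedl\'ak \cite{FGS} studied the problem when only the \emph{signs} of the dictionary entries are accessible. For full dimensional $P$ they proved the bound
\begin{equation}\label{eq:FGS}
\OO\bigl(d(n+d)\,s^{d-1}LP(s,d)+d\,s^{d}LP(n,d)\bigr).
\end{equation}
They reached $\OO((n+d)LP(s,d)+s\,LP(n,d))$ under the additional assumption that no redundant constraint is tight at a vertex, and they posed the problem of bringing the general bound closer to Clarkson's. We know of no later improvement of \eqref{eq:FGS}; its exponential term is also noted by Avis and Jordan \cite{AJ}.

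\paragraph*{Statement of Results.}
Our main result is Theorem~\ref{thm:main}. It applies to every feasible system, with no assumption on degeneracy, repeated constraints or the codimension $q=d-\dim P$. Using signs only, all redundancy can be removed within the following bounds.
\begin{center}
\begin{tabular}{lll}
LP solver & running time & \\ \hline
arbitrary & $\OO((n+d)LP(s,d)+s\,LP(n,d))$ & deterministic\\
simplex & $\OO((n+d)LP(s,d)+(q+1)LP(n,d))$ & deterministic\\
arbitrary & $\OO((n+d)LP(2s,d)+d\,LP(n,d))$ & expected
\end{tabular}
\end{center}
The first line extends the general position bound of \cite{FGS} to all systems. The second is Clarkson's bound \eqref{eq:clarkson} together with its preprocessing; the term $snd$ is absorbed because $LP(s,d)\ge sd$. The third comes close to this for every solver. For fixed $d$, where $LP(m,d)$ is linear in $m$ \cite{Cl95,GMRS}, each line improves \eqref{eq:FGS} from $\OO(ns^d)$ to $\OO(ns)$.

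The main idea is to push all constraints \emph{inward} by infinitesimal amounts, and to push the facets found so far the most. The perturbed polyhedron may have facets that $P$ does not have. Nevertheless, any of its vertices that uses $t$ constraints outside the known set reveals $t$ true new facets of $P$ (Theorem~\ref{thm:new}).

The outer loop of our algorithm is that of \cite{Cl94,FGS}. Lexicographic perturbation and the lexicographic ratio test are classical \cite{Charnes,DOW}. The third bound adapts Clarkson's iterative reweighting \cite{Cl95}, in its combinatorial form \cite{GMRS}, and uses the sampling lemma of G\"artner and Welzl \cite{GW}. To avoid a logarithmic factor we test unpromising constraints only rarely, an idea familiar from bandit algorithms \cite{EMM}.

\section{Basics}

We write $W+e$ and $W-e$ for adding and removing an element.

\subsection{Dictionaries and Pivots}

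We regard the $x_e$ as affine functions on the $d$-dimensional solution space $L$ of the equations in \eqref{eq:system}. For $W\subseteq E$ let $P(W)=\{x\in L: x_e\ge0\text{ for all }e\in W\}$, so that $P=P(E)$.

From now on $N$ denotes any \emph{nonbasis}, that is, a set of $d$ indices whose variables are coordinates on $L$. Each $e\in E$ has a \emph{row}
\[x_e=d_{eg}+\sum_{j\in N}d_{ej}x_j,\]
which is a unit vector if $e\in N$. The rows of the basic indices $e\notin N$ form the \emph{dictionary}, and $g$ labels its column of constants. If $d_{ej}\ne0$, a \emph{pivot} leads to the nonbasis $N-j+e$, in which
\begin{equation}\label{eq:pivot}
x_u=(d_{ug}-\lambda d_{eg})+\sum_{i\in N-j}(d_{ui}-\lambda d_{ei})x_i+\lambda x_e,
\qquad \lambda=d_{uj}/d_{ej}.
\end{equation}

To \emph{solve} a minimization problem is to find a dictionary of one of three kinds, one of which always exists. It is \emph{optimal} if all constants of the constraints and all objective coefficients are nonnegative. It is \emph{inconsistent} if some constraint has a negative constant and no positive coefficient. It is \emph{dual inconsistent} if some column has a negative objective coefficient and no other negative entry.

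\subsection{Inward Perturbation}

Let $\prec$ be a linear order on $E$, and let $\pi(e)\ge1$ be the position of $e$. The \emph{perturbed system} has the constraints $x_e\ge\epsilon^{\pi(e)}$, for sufficiently small $\epsilon>0$. Writing it in the variables $x_e-\epsilon^{\pi(e)}$ changes only the constants of a dictionary. For $e\notin N$ they become
\[d^\epsilon_{eg}=d_{eg}+\sum_{j\in N}d_{ej}\epsilon^{\pi(j)}-\epsilon^{\pi(e)}\neq 0.\]
We say that $N$ \emph{violates} $e\notin N$ if $d^\epsilon_{eg}<0$, and that $N$ is \emph{good} if it violates no index of $E$. Both notions depend only on signs:
\begin{quote}
$(*)$\quad $d^\epsilon_{eg}>0$ if and only if the sequence consisting of $d_{eg}$, followed by the $d_{ej}$ with $j\prec e$ in increasing order, has a first nonzero entry and this entry is positive.
\end{quote}

\section{Combinatorial Redundancy}

We use the \emph{dictionary oracle} of \cite{FGS}, which returns the signs of the dictionary of a given nonbasis. As in that paper, a subsystem is charged according to its own size, so the signs of one row cost $\OO(d)$ time. Also as in that paper, a symbolically perturbed program counts as a program of the same size. For the perturbations used here, each signed dictionary is obtained from the unperturbed one in linear time.

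The bound $LP(m,d)$ refers to a solver that works with this oracle. We assume that it is nondecreasing in both arguments and at least $md$. If the solver is randomized, all times are expectations. A \emph{simplex solver} is one that, started at a feasible nonbasis of a nondegenerate program, proceeds by pivots that preserve feasibility and reads each dictionary on its way. The pivot rule is arbitrary.

A \emph{description} is a set $W$ with $P(W)=P$. It is \emph{irredundant} if it is minimal under inclusion. Since $P$ contains no line, the least size $s$ of a description is at least $d$. We first pass to the affine hull of $P$.

\begin{Lemma}\label{lem:pre}
In time $\OO((q+1)LP(n,d)+d\,LP(d,d))$ the problem reduces to one for a full dimensional system without constant variables, in which $n$, $d$ and $s$ are no larger. The reduction also provides a good nonbasis of the new system, for some order.
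\end{Lemma}

\begin{proof}
We maintain sets $H\subseteq K\subseteq E$, initially empty, such that $H$ is part of a nonbasis, $|K|\le2|H|$, and
\[P\subseteq P(K)=\{x\in L:x_H=0\}.\]
Restrict the system to this subspace, by keeping $H$ in every nonbasis and ignoring its columns. Discard the variables that are constant there; the constants are nonnegative since $P\ne\emptyset$. Solve the perturbed restricted system with objective zero.

Suppose we obtain an inconsistent row $e$. Then $d_{eg}\le0$ and all $d_{ej}\le0$, and the set $I=\{j:d_{ej}<0\}$ is nonempty because $x_e$ is not constant. We have $x_e+\sum_{j\in I}|d_{ej}|x_j=d_{eg}$, so $P\neq\emptyset$ forces $d_{eg}=0$. Thus, within the subspace, the constraints in $I+e$ hold exactly when $x_I=0$. Add $I$ to $H$ and $I+e$ to $K$, and repeat.

Otherwise we obtain a good nonbasis, and hence a point at which all remaining variables are positive. Then $P(K)=\aff P$ and $|H|=q$, and we have solved at most $q+1$ programs.

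Now go through $K$ and delete $e$ whenever $P(K-e)=P(K)$. This is decided by minimizing $x_e$ over $P(K-e)$, a program with at most $q$ rows in $q$ variables. (If $e$ is nonbasic, we first pivot it into the basis. Its column is nonzero in this program, since $x_e$ vanishes on $P(K)$.)

Let $S$ be an irredundant description of the restricted system. Then $K\cup S$ describes $P$, and no element of $S$ can be omitted. For $e\in K$, move a relative interior point of $P$ slightly towards a point of $P(K-e)$ with $x_e<0$. The result violates only $e$ among $K\cup S$, so $K\cup S$ is irredundant. Finally, every description of $P$ yields one of the restricted system, so $s$ has not increased.
\end{proof}

If $q=d$, nothing remains to be done. Except in the statement of Theorem~\ref{thm:main}, we therefore assume from now on that $P$ is full dimensional and that no variable is constant.

Call $u$ a \emph{copy} of $e$ if $x_u$ is a positive multiple of $x_e$. Call $e$ \emph{essential} if there is a point of $L$ at which exactly the copies of $e$ are negative. Every description contains a copy of each essential index. Hence a set of essential indices, no two of them copies, has size at most $s$; and if it is a description, it is irredundant.

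\section{Certificates}

\subsection{A Certificate for Facets}

For an ordered nonbasis $(j_1,\dots,j_d)$ let $\rho_e=(d_{eg},d_{ej_1},\dots,d_{ej_d})$, with positions numbered $0,\dots,d$. The ordered nonbasis is a \emph{flag} if the first nonzero entry of every $\rho_e$ is positive. The position of this entry is the \emph{level} of $e$. In particular $j_k$ has level $k$, and copies have equal levels.
\[
\begin{array}{r|c|cccc|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{g}&j_1&j_2&\cdots&\multicolumn{1}{c}{j_d}\\ \cline{2-6}
\text{level }0&+&*&*&\cdots&*\\
\text{level }1&0&+&*&\cdots&*\\
\vdots\quad&\vdots&&\ddots&\ddots&\vdots\\
\text{level }d&0&0&\cdots&0&+\\ \cline{2-6}
\end{array}
\]

\begin{Theorem}[\textbf{Facet Certificate}]\label{thm:flag}
Given a flag and $1\le k\le d$, let $e_k$ be an index $e$ of level $k$ for which $\rho_e/d_{ej_k}$ is lexicographically smallest. Then $e_k$ is essential, and $(e_1,\dots,e_d)$ is a flag. The oracle suffices to find $e_1,\dots,e_d$ in time $\OO(nd)$.
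\end{Theorem}

\begin{proof}
Pivot $e=e_k$ into the place of $j_k$. By \eqref{eq:pivot}, the new row of $u$ has the entry $\lambda=d_{uj_k}/d_{ej_k}$ in column $e$. Its other entries are those of $\rho'_u=\rho_u-\lambda\rho_e$, a vector that vanishes in position $k$. There are three cases.
\begin{itemize}
\item If $u$ has level less than $k$, then $\rho'_u$ has the same leading entry as $\rho_u$.
\item If $u$ has level greater than $k$, then $\lambda=0$ and $\rho'_u=\rho_u$.
\item If $u$ has level $k$, then $\lambda>0$ and $\rho'_u=d_{uj_k}(\rho_u/d_{uj_k}-\rho_e/d_{ej_k})$. This vector is lexicographically nonnegative, and it is zero only if $u$ is a copy of $e$.
\end{itemize}
Consider the point with $x_{j_i}=\tau^i$ for $i\ne k$ and $x_e=-\tau^{d+1}$, for small $\tau>0$. At this point the copies of $e$ are negative and all other variables are positive. So $e$ is essential.

The same cases show that putting $e_k$ in position $k$ preserves the position and sign of every leading entry. This uses only that $e_k$ has level $k$. Doing it for each $k$ in turn shows that $(e_1,\dots,e_d)$ is a flag.

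The formula in the third case holds for any two indices $e,u$ of level $k$. So they can be compared by reading the signs of row $u$ in the nonbasis in which $e$ replaces $j_k$. At most $n$ comparisons find all $d$ minima.
\end{proof}

\subsection{A Certificate for New Facets}

\begin{Theorem}[\textbf{New Facet Certificate}]\label{thm:new}
Let $S$ be an initial segment of $\prec$, let $N$ be a good nonbasis, and let $t=|N\setminus S|$. In time $\OO(nd)$ one can find $t$ essential indices that are copies neither of each other nor of elements of $S$.
\end{Theorem}

\begin{proof}
Order $N$ by $\prec$. By $(*)$, each basic row $e$ has a positive leading entry, located in column $g$ or in a column $j\prec e$. Hence $N$ is a flag. The elements of $N\cap S$ occupy the positions $1,\dots,d-t$, so every element of $S$, basic or not, has level at most $d-t$. The indices $e_{d-t+1},\dots,e_d$ of Theorem~\ref{thm:flag} have distinct levels greater than $d-t$.
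\end{proof}

The elements of $N$ need not be essential themselves. For $x_3=x_1+x_2$ and $3\prec1\prec2$, the nonbasis $(3,1)$ is good although $x_3\ge0$ is redundant. Level $1$ contains $\rho_3=(0,1,0)$ and $\rho_2=(0,1,-1)$, and the theorem correctly returns $e_1=2$ and $e_2=1$.

\subsection{Programs for Certificates}\label{sec:programs}

The good nonbasis of Lemma~\ref{lem:pre} is a flag. Apply Theorem~\ref{thm:flag} to it, and fix the resulting flag $N_0=(e_1,\dots,e_d)$ for the rest of the paper.

Let $S\supseteq N_0$, $r\notin S$ and $U=E\setminus(S+r)$. Choose $\prec$ to list first $e_1,\dots,e_d$, then the rest of $S$, and then everything else. By $(*)$, $N_0$ is good. For $W\subseteq U$ and sufficiently small $\delta>0$, consider
\[
\Pi(W):\qquad\text{minimize }\ x_r+\sum_{k=1}^d\delta^kx_{e_k}
\quad\text{subject to }\ x_e\ge\epsilon^{\pi(e)}\ \text{ for } e\in(S+r)\cup W.
\]
The objective coefficient in column $j$ has the sign of the first nonzero number among $d_{rj},d_{e_1j},\dots,d_{e_dj}$. Such a number exists because $N_0$ is a nonbasis. In particular no dictionary is dual inconsistent, and none is inconsistent since $N_0$ is feasible. No objective coefficient and no basic constant is ever zero. Therefore $\Pi(W)$ has a \emph{unique} optimal nonbasis, which we denote by $N(W)$.

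\begin{Lemma}\label{lem:prog}
Let $W,W'\subseteq U$.
\begin{enumerate}
\item If $N(W)\cap U\subseteq W'$ and $N(W)$ violates no index of $W'$, then $N(W)=N(W')$.
\item If $r\notin N(\emptyset)$, then $x_r\ge0$ on $P(S)$.
\item If $r\in N(\emptyset)$, then $N(U)$ is a good nonbasis that is not contained in $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the first statement, $N(W)$ is a feasible nonbasis of $\Pi(W')$ with positive objective coefficients, so uniqueness applies. In the second, $N(\emptyset)\subseteq S$. Optimality gives $d_{rj}\ge0$ for all $j$, and feasibility gives $d_{rg}\ge0$; this is the redundancy certificate of \cite{FGS}. In the third, $N(U)$ is good by definition. If it were contained in $S$, the first statement would give $N(U)=N(\emptyset)$, which contains $r$.
\end{proof}

\section{An Output Sensitive Algorithm}

\subsection{General Redundancy Detection}

After the preprocessing we run the following loop.

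\begin{tabbing}
123\=123\=123\=123\=\kill
\>Facet Detection Algorithm;\\
\>{\bf begin}\\
\>\>$S:=N_0$, $R:=\emptyset$;\\
\>\>{\bf while} $R\cup S\ne E$ {\bf do}\\
\>\>\>take the first $r\notin R\cup S$, choose $\prec$ as in Section~\ref{sec:programs}, and compute $N(\emptyset)$;\\
\>\>\>{\bf if} $r\notin N(\emptyset)$ {\bf then} $R:=R+r$;\\
\>\>\>{\bf else}\\
\>\>\>\>\emph{search} for a good nonbasis $N\not\subseteq S$;\\
\>\>\>\>add to $S$ the $|N\setminus S|$ indices given by Theorem~\ref{thm:new};\\
\>\>\>{\bf endif};\\
\>\>{\bf endwhile};\\
\>\>output $S$;\\
\>{\bf end}.
\end{tabbing}

\begin{Theorem}\label{thm:main}
Let \eqref{eq:system} be any feasible system, and let $q=d-\dim P$. With the dictionary oracle, an irredundant description can be found
\begin{enumerate}
\item[(a)] with any solver, in time $\OO((n+d)LP(s,d)+s\,LP(n,d))$;
\item[(b)] with any simplex solver, in time $\OO((n+d)LP(s,d)+(q+1)LP(n,d))$;
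\item[(c)] with any solver, in expected time $\OO((n+d)LP(2s,d)+d\,LP(n,d))$.
\end{enumerate}
In (a) and (b) the algorithm is deterministic if the solver is. In (c) its output is always correct.
\end{Theorem}

The three parts differ only in how the searches are carried out. For (b) and (c) we use two lemmas, proved in the next two subsections.

\begin{Lemma}\label{lem:simplex}
With a simplex solver, all searches together can be done in time $\OO((n+d)LP(s,d))$.
\end{Lemma}

\begin{Lemma}\label{lem:random}
With any solver, all searches together can be done in expected time $\OO((n+d)LP(2s,d)+d\,LP(n,d))$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q\le d\le s$, the cost of Lemma~\ref{lem:pre} fits into each of the three bounds. By Lemma~\ref{lem:prog}, every search has a solution. By Theorems~\ref{thm:flag} and~\ref{thm:new}, $S$ always consists of essential indices, no two of them copies, so $|S|\le s$. By Lemma~\ref{lem:prog}, all constraints in $R$ hold on $P(S)$. Hence the output is an irredundant description.

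Each iteration enlarges $R$ or $S$, so there are at most $n+s$ iterations and at most $s$ searches. The program $\Pi(\emptyset)$ has $|S|+1-d\le s$ rows. Apart from the searches, the loop therefore takes time $\OO((n+s)LP(s,d)+snd)=\OO((n+d)LP(s,d))$.

For (a), carry out each search by computing $N(U)$, in time $LP(n,d)$. Parts (b) and (c) follow from Lemmas~\ref{lem:simplex} and~\ref{lem:random}.
\end{proof}

\subsection{Searching Along a Simplex Path}

The path that the solver has already traced can take the place of Clarkson's ray.

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
Start the solver for $\Pi(\emptyset)$ at $N_0$ and record its path $N_0,N_1,\dots,N_p=N(\emptyset)$. Whether a nonbasis is good can be tested in time $\OO(nd)$. If $N_p$ is good we return it, since it contains $r$. Otherwise, as $N_0$ is good, bisection with $\OO(\log 2p)$ tests finds an $i$ such that $N_i$ is good and $N_{i+1}$ is not.

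Let $j$ be the element of $N_i\setminus N_{i+1}$. At $N_i$, perform the ratio test for column $j$ in the \emph{whole} perturbed system: among all $e$ with $d_{ej}<0$, minimize $d^\epsilon_{eg}/|d_{ej}|$. By \eqref{eq:pivot}, a candidate $u$ has a smaller ratio than $e$ exactly if $N_i-j+e$ violates $u$, and there are no ties. So the minimizer $e$ is found from signs in time $\OO(nd)$, and $N_i-j+e$ is good. If $e$ were in $S+r$, it would also win the ratio test in $\Pi(\emptyset)$, and $N_i-j+e$ would be $N_{i+1}$. Hence $e\notin S$, and we return $N_i-j+e$.

The program $\Pi(\emptyset)$ has $m=|S|+1-d$ rows, so the solver has spent time $\theta\ge pmd$ on it. Since $\log_2(pm/s)\le pm/s$, the cost of the search is of order
\[nd\log_2 2p\ \le\ nd\log_2\frac{2s}{m}+\frac ns\,\theta .\]
Different searches have different values $m\in\{1,\dots,s\}$, and $\sum_{m=1}^s\log_2(2s/m)=\OO(s)$. The total is $\OO(snd+n\,LP(s,d))$.
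\end{proof}

\subsection{Searching with an Arbitrary Solver}

Fix a search, and put
\[N^*=N(U),\qquad t=|N^*\setminus S|,\qquad Z=N^*\cap U.\]
Then $1\le t\le d$ and $|Z|\le t$. If $t$ is large, we can afford to compute $N^*$ directly, because it yields many facets. If $t$ is small, we will find $N^*$ from small samples. We need two standard facts \cite{Cl95,GW}.

\begin{Lemma}\label{lem:sample}
\begin{enumerate}
\item If $N(W)\ne N^*$, then $N(W)$ violates an element of $Z$.
\item Let $F\subseteq U$, and let $a_0,\dots,a_m$ be independent samples from a distribution on $U$. Then $N(F\cup\{a_1,\dots,a_m\})$ violates $a_0$ with probability at most $d/(m+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $N(W)$ violates no element of $Z$, two applications of Lemma~\ref{lem:prog}(1) give $N(W)=N(W\cup Z)=N^*$.

For the second statement let $W=F\cup\{a_0,\dots,a_m\}$ and $W_i=F\cup\{a_l:l\ne i\}$. Suppose that $N(W_i)$ violates $a_i$. Then $a_i\notin W_i$ and $N(W_i)\ne N(W)$, so $a_i\in N(W)$ by Lemma~\ref{lem:prog}(1). This happens for at most $d$ values of $i$, and the claim follows by symmetry.
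\end{proof}

We now define a \emph{trial}, whose parameter $J\ge1$ is a guess for $t$. Let $h$ be the least integer with $4^h\ge32(n+d)/|S|$, and put
\[\eta=\frac1{32J},\qquad m=192Jd,\qquad T=32J\,2^h.\]
Each $e\in U$ has a \emph{height} $\ell_e\in\{0,\dots,h\}$, initially $0$. Let $F$ be the set of indices of height $h$; their heights never change again. A \emph{round} has two steps.
\begin{enumerate}
\item Draw $m$ indices independently from $U\setminus F$, with probabilities proportional to $8^{\ell_e}$ (none if this set is empty). Compute $N=N(W)$, where $W$ consists of $F$ and the indices drawn.
\item Independently of the draws, select each $e\in U\setminus F$ with probability $2^{\ell_e-h}$. If $e$ is selected and $N$ violates it, raise $\ell_e$ by one. If $e$ is selected, is not violated and has $\ell_e>0$, lower $\ell_e$ by one with probability $\eta$.
\end{enumerate}
The trial chooses a number uniformly from $\{1,\dots,T\}$ and runs that many rounds, giving up if ever $|F|>|S|/2$. It then tests the last $N$ against all of $U$, and \emph{succeeds} if $N$ is good. In that case $N=N^*$ by Lemma~\ref{lem:prog}(1).

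Call a trial \emph{cheap} if $J\le s/(384d)$. This notion is used only in the analysis, so the algorithm need not know $s$.

\begin{Lemma}\label{lem:trial}
A trial with $J\ge t$ succeeds with probability at least $3/4$. A cheap trial takes expected time
\[\OO\Bigl(J\Bigl(\Bigl(\frac{n+d}{|S|}\Bigr)^{2/3}LP(2s,d)+nd\Bigr)\Bigr).\]
\end{Lemma}

\begin{proof}
We analyze the process that runs all $T$ rounds and never gives up, using the potentials
\[\Psi=\sum_{e\in U}4^{\ell_e},\qquad \Phi=\sum_{e\in Z}2^{h-\ell_e}.\]

\emph{Few indices rise.} Condition on the heights at the start of a round, and let $\nu_e$ be the probability that $N$ violates $e\in U\setminus F$. The expected change of $4^{\ell_e}$ is
\[2^{-h}8^{\ell_e}\bigl(3\nu_e-\tfrac34\eta(1-\nu_e)\bigr)\quad\text{if }\ell_e>0,
\qquad 2^{-h}\,3\nu_e\quad\text{if }\ell_e=0.\]
In both cases it is at most $2^{-h}8^{\ell_e}(4\nu_e-\frac34\eta)+\eta2^{-h}$. By Lemma~\ref{lem:sample}(2), the average of the $\nu_e$ with weights $8^{\ell_e}$ is at most $d/m=\eta/6$. So the first terms have a nonpositive sum, and $\Psi$ grows in expectation by at most $\eta n2^{-h}$ per round. Since $|U|\le n$ and $\eta T2^{-h}=1$, we have $\EE\Psi\le2n$ throughout. The set $F$ only grows and $|F|\le\Psi/4^h$. By Markov's inequality, it ever exceeds size $|S|/2$ with probability at most $4n/(4^h|S|)\le1/8$.

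\emph{Most rounds find $N^*$.} Let $J\ge t$, and condition also on $N$. If $e\in Z$ is violated, then $e\notin F$, and its term in $\Phi$ changes in expectation by
\[-2^{\ell_e-h}\cdot2^{h-\ell_e-1}=-\tfrac12.\]
Any other term grows in expectation by at most $\eta\,2^{\ell_e-h}\cdot2^{h-\ell_e}=\eta$. Let $p_i$ be the probability that $N\ne N^*$ in round $i$. By Lemma~\ref{lem:sample}(1), the expected change of $\Phi$ in that round is at most $\eta J-p_i/2$. As $\Phi$ is nonnegative and starts at no more than $J2^h$,
\[\frac1T\sum_{i=1}^Tp_i\ \le\ 2\eta J+\frac{2J2^h}{T}\ =\ \frac18 .\]
So the trial fails with probability at most $1/8+1/8$.

\emph{Running time.} Store the indices of each height in an array. A draw then takes time $\OO(h)$. To select indices of height $\ell$, take every $2^{h-\ell}$-th entry of their array, starting at a uniformly random offset. This gives the required individual probabilities, which are all that we have used.

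In a cheap trial $m\le s/2$, so every program has at most $|S|+|S|/2+m\le2s$ rows. A round thus takes time $\OO(h\,LP(2s,d))$, plus $\OO(d)$ per selected index. The expected number of selected indices is at most $2^{-h}\EE\Psi$ per round, and hence at most $64Jn$ in total. Initialization and the final test take time $\OO(nd)$. It remains to note that $h2^h=\OO(((n+d)/|S|)^{2/3})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
In each search we run two procedures in alternating time steps, until one of them finds $N^*$. The first applies the solver directly to $\Pi(U)$. The second runs independent trials with $J=1,2,4,\dots$ until one succeeds. Since every search returns $N^*$, the sequence of sets $S$ and numbers $t$ does not depend on the random choices in the trials. Moreover $\sum t\le s$, where the sum is over all searches.

Consider the second procedure on its own. Let $J_0<2t$ be the least power of two that is at least $t$. By Lemma~\ref{lem:trial}, the trial with $J=2^iJ_0$ is started with probability at most $4^{-i}$. This has two consequences. The expected sum of the parameters of all started trials is $\OO(t)$. And a trial that is not cheap is started with probability at most
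\[\frac{J_0}{s/(384d)}\le\frac{768\,dt}{s}.\]

If no such trial is started, the search takes at most twice the time of the cheap trials. Otherwise it takes at most twice the time of the first procedure. Its expected time is therefore
\[\OO\Bigl(t\Bigl(\frac{n+d}{|S|}\Bigr)^{2/3}LP(2s,d)+tnd+\frac{dt}{s}\,LP(n,d)\Bigr).\]
Over all searches, the last two terms sum to $\OO(snd+d\,LP(n,d))$. For the first, $t\le d\le|S|$ gives $t|S|^{-2/3}\le2\sum_{i=|S|+1}^{|S|+t}i^{-2/3}$. These ranges of $i$ are disjoint and lie in $\{1,\dots,s\}$. So the first terms sum to $\OO((n+d)^{2/3}s^{1/3}LP(2s,d))$, and $s\le n+d$.
\end{proof}

\noindent\textbf{Remark.} One may stop doubling $J$ once $J\ge d$, and repeat that trial instead. If $P$ has at least $768d^2$ facets, every trial is then cheap, and the term $d\,LP(n,d)$ in Theorem~\ref{thm:main}(c) improves to $(q+1)LP(n,d)$.

\subsection{Oriented Matroids}

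Let $M$ be an oriented matroid of rank $d+1$ on $E+g$, where $g$ is not a loop; see \cite{BLSWZ} for terminology. \emph{Points} are the covectors $X$ with $X_g=+$, and $P(W)$ consists of the points that are nonnegative on $W$. A nonbasis is a set $N$ such that $N+g$ is a base. Rows are given by its fundamental circuits, and columns by its fundamental cocircuits. Copies are positively parallel elements, and $q$ is the rank of the set of elements that vanish on all of $P$.

\begin{Theorem}
Theorem~\ref{thm:main} holds for every such oriented matroid with $P\ne\emptyset$.
\end{Theorem}

\begin{proof}
Every oriented matroid program has a dictionary that is optimal, inconsistent or dual inconsistent \cite[Chapter~10]{BLSWZ}. The conclusions that we drew from the signs of a single row are instances of the orthogonality of circuits and covectors. Restriction to $x_H=0$ is contraction of $H$. Four further kinds of argument used real numbers.

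\emph{Pivots and ratios.} Each entry in \eqref{eq:pivot}, and each comparison of two ratios, involves only two columns. It therefore takes place in a contraction of rank two, which is realizable. So the sign rules remain valid, and comparison of ratios is a total preorder. The same then holds for the lexicographic comparison in Theorem~\ref{thm:flag}.

\emph{Small displacements.} These become compositions of covectors. The point in Theorem~\ref{thm:flag} is the composition of the columns $g$ and $j_i$, $i\ne k$, in this order, followed by the negative of column $e$. In Lemma~\ref{lem:pre}, composing the columns of a flag gives a relative interior point $X$, and moving it towards $Y$ means taking $X\circ Y$. Also $s\ge d$: if $W+g$ does not span, there is a covector $Y$ that vanishes on it and has a negative entry, and $Y\circ X\in P(W)\setminus P$.

\emph{Perturbations.} For any list of elements there is a \emph{lexicographic extension}, in which each cocircuit takes on the new element its first nonzero sign on the list \cite[Section~7.2]{BLSWZ}. The objective of $\Pi(W)$ is the extension of $M$ by the list $r,e_1,\dots,e_d$. For the constants, extend the dual by the list consisting of $g$ and then $E$ in the order $\prec$, and let the new element replace $g$. The row of $e$ is a cocircuit of the dual with sign $-$ on $e$, so its new constant obeys $(*)$.

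\emph{Uniqueness of $N(W)$.} Suppose that $N\ne N'$ are both optimal, with basic solutions $Y$ and $Y'$. Eliminate $g$ between $Y$ and $-Y'$. The resulting covector vanishes on $g$ and on $N\cap N'$, is negative on $N\setminus N'$, and is positive on $N'\setminus N$. Both objective rows have positive coefficients. By orthogonality, the covector is both negative and positive on the objective, a contradiction.

The proofs of Lemmas~\ref{lem:simplex}--\ref{lem:trial} use only these facts. In particular, they never compare objective values.
\end{proof}

\subsection{Discussion}

Degeneracy causes no asymptotic loss in combinatorial redundancy detection, and with a simplex solver the signs of the dictionaries are enough to attain Clarkson's bound.

For an arbitrary solver a gap remains. Theorem~\ref{thm:main}(c) uses randomization and programs with $2s$ rows; the factor $2$ is immaterial if the bound $LP$ is a polynomial. When $P$ has fewer than $768d^2$ facets, it also pays for $\OO(d)$ programs of full size, whereas Clarkson's algorithm needs just one if $P$ is full dimensional. We do not know whether the bound of Theorem~\ref{thm:main}(b) can be attained with every solver.

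\end{document}
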